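\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hl{\mathcal{L}}
\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\hd{\mathcal{D}}
\def\hht{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf\Large A Kruskal-Katona Theorem for Cross $t$-Intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\hf$ of $k$-subsets and a family $\hg$ of $\ell$-subsets of $\{1,2,\ldots,n\}$ are cross $t$-intersecting if each member of $\hf$ shares at least $t$ elements with each member of $\hg$. For $t=1$ the Kruskal-Katona Theorem describes all possible pairs $(|\hf|,|\hg|)$. We describe these pairs for every $t\geq 2$ and $n\geq (t+\sqrt t+12)(\max\{k,\ell\}-t+1)$: keeping both sizes, one of the two families can be taken to be an initial segment of the lexicographic order. The coefficient $t+\sqrt t+12$ is best possible up to an additive absolute constant.
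\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$ and $[i,j]=\{i,i+1,\ldots,j\}$, and let $\binom{[n]}{k}$ be the family of $k$-subsets of $[n]$. Families $\hf\subset\binom{[n]}{k}$ and $\hg\subset\binom{[n]}{\ell}$ are {\it cross $t$-intersecting} if $|F\cap G|\geq t$ whenever $F\in\hf$ and $G\in\hg$. For $t=1$ we say {\it cross-intersecting}. A family is {\it $t$-intersecting} if it is cross $t$-intersecting with itself, and {\it non-trivial} if its members have fewer than $t$ common elements.

The subject starts with the following theorem. Its exact range is due to Frankl \cite{F78} and Wilson \cite{W84}.

\vspace{6pt}
{\noindent\bf Erd\H{o}s-Ko-Rado Theorem} (\cite{EKR}){\bf.} If $n\geq (t+1)(k-t+1)$, then a $t$-intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-t}{k-t}$ members.
\vspace{6pt}

The product version was proved by Pyber \cite{Pyber} for $t=1$, by Zhang and Wu \cite{ZW} for $t\geq 3$, and by Tanaka and Tokushige \cite{TT} for $t=2$; see also \cite{FLST}. Frankl and Wang treated non-trivial families.

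\begin{thm}[Frankl and Wang \cite{FW}]\label{thm-fw}
Let $k\geq 5$ and $n\geq 4(t+2)^2k^2$. If $\hf,\hg\subset\binom{[n]}{k}$ are non-trivial and cross $t$-intersecting, then $|\hf||\hg|$ is at most the square of the largest size of a non-trivial $t$-intersecting family in $\binom{[n]}{k}$.
\end{thm}

Wen and Lv \cite{WL} enlarged the range, and Wu and Zhang \cite{WZ} reached $n\geq (t+1)(k-t+1)$ for $k\geq t+2\geq 4$. The maximum of $|\hf|+|\hg|$ for non-empty families was found in \cite{WangZhang,FK2}.

Each of these results maximizes one function of the two sizes. The question behind them is which pairs $(|\hf|,|\hg|)$ occur at all. For $t=1$ the answer is the Kruskal-Katona Theorem \cite{Kruskal,Katona}. In the {\it lexicographic order}, $F$ comes before $F'$ if the smallest element of their symmetric difference lies in $F$. Let $\hl(n,k,m)$ consist of the first $m$ members of $\binom{[n]}{k}$ in this order.

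\vspace{6pt}
{\noindent\bf Hilton's Lemma} (\cite{Hilton}){\bf.} Let $n\geq k+\ell$. If $\hf\subset\binom{[n]}{k}$ and $\hg\subset\binom{[n]}{\ell}$ are cross-intersecting, then so are $\hl(n,k,|\hf|)$ and $\hl(n,\ell,|\hg|)$.
\vspace{6pt}

This form of the Kruskal-Katona Theorem is a basic tool of the area. For instance, both \cite{FW} and \cite{WZ} cut their families into cross-intersecting pieces in order to apply it. As far as we know, no version for $t\geq 2$ has been available. Our aim is to prove one. Let
\[
\hht_t^{(\ell)}(\hf)=\left\{T\in\binom{[n]}{\ell}\colon |T\cap F|\geq t \mbox{ for all } F\in\hf\right\}
\]
be the family of {\it $t$-transversals} of $\hf$ of size $\ell$.

\begin{thm}\label{thm-main}
Let $k,\ell\geq t\geq 2$ and
\begin{equation}\label{range}
n\geq \bigl(t+\sqrt t+12\bigr)\bigl(\max\{k,\ell\}-t+1\bigr).
\end{equation}
Suppose that $\hf\subset\binom{[n]}{k}$ and $\hg\subset\binom{[n]}{\ell}$ are cross $t$-intersecting.
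\begin{itemize}
\item[(i)] If $|\hf|\leq\binom{n-t}{k-t}$, then $|\hg|\leq \bigl|\hht_t^{(\ell)}(\hl(n,k,|\hf|))\bigr|$.
\item[(ii)] If $|\hf|\geq\binom{n-t}{k-t}$, then $|\hg|\leq\binom{n-t}{\ell-t}$ and $|\hf|\leq \bigl|\hht_t^{(k)}(\hl(n,\ell,|\hg|))\bigr|$.
\end{itemize}
\end{thm}

The bounds are attained by a lexicographic family together with its $t$-transversals. Thus the theorem determines all possible pairs of sizes. In particular, every increasing function of $|\hf|$ and $|\hg|$ is maximized by a pair of this form.

The bound in (i) is explicit. Let $\kappa_{a,b}(m)$ be the least possible number of $b$-sets contained in some member of a family of $m$ sets of size $a$. Its value is given by the Kruskal-Katona Theorem. Put
\begin{equation}\label{def-N}
\omega_j=\binom{j-1}{t-1},\qquad N_s(n,\ell)=\sum_{t\leq j\leq s}\omega_j\binom{n-j}{\ell-t}.
\end{equation}
Sorting sets by their $t$-th smallest element shows that $N_s(n,\ell)$ counts the $\ell$-subsets of $[n]$ with at least $t$ elements in $[s]$. By Lemma \ref{lem-lex} below, part (i) says that for $t<s\leq k$ and $0\leq e\leq\binom{n-s}{k-s+1}$,
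\[
|\hf|=\binom{n-s}{k-s}+e \quad\mbox{implies}\quad |\hg|\leq N_s(n,\ell)-\binom{s-1}{t-1}\kappa_{n-k-1,\ell-t}(e).
\]

We record two special cases. The second is a $t$-intersecting counterpart of the size-sensitive bounds of Frankl and Kupavskii \cite{FK1}.

\begin{cor}\label{cor-main}
Under the assumptions of Theorem \ref{thm-main} the following hold.
\begin{itemize}
\item[(i)] If $t\leq s\leq k$ and $|\hf|\geq\binom{n-s}{k-s}$, then $|\hg|\leq N_s(n,\ell)$.
\item[(ii)] If $\ell>t$, $1\leq j\leq k-t+1$ and $|\hf|>\binom{n-t}{k-t}+t\binom{n-t-j}{k-t+1-j}-t$, then $|\hg|\leq\binom{n-t}{\ell-t}-\binom{n-t-j}{\ell-t}$.
\end{itemize}
\end{cor}

The next observation will be used repeatedly, also with $t=1$.

\begin{fact}\label{fact-ext}
Let $n>k+\ell-t$ and let $J\subset[n]$, $|J|\leq k$. If $T\in\binom{[n]}{\ell}$ shares at least $t$ elements with every $k$-set containing $J$, then $|T\cap J|\geq t$.
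\end{fact}

\begin{proof}
Extend $J$ to a $k$-set, using elements outside $T$ as long as possible. The resulting set meets $T$ in $\max\{|T\cap J|,k+\ell-n\}$ elements.
\end{proof}

One might expect Theorem \ref{thm-main} to hold whenever the Erd\H{o}s-Ko-Rado Theorem does. In fact the term $\sqrt t$ in \eqref{range} is necessary.

\begin{example}\label{ex-sharp}
Let $k=\ell>s>t$, $(s-t)(s-t+1)\leq t$ and $2k\leq n\leq s(k-s+1)$. The families
\[
\hf=\left\{F\in\binom{[n]}{k}\colon |F\cap[s+2]|\geq s+1\right\},\quad
\hg=\left\{G\in\binom{[n]}{k}\colon |G\cap[s+2]|\geq t+1\right\}
\]
are cross $t$-intersecting. The $k$-sets containing $[s]$ or $[s+2]\setminus\{s\}$ form a lexicographic initial segment $\hl$ with $|\hl|\leq\binom{n-t}{k-t}$. Since $n-k\leq (s-1)(k-s)$,
\[
|\hf|-|\hl|=(s-1)\binom{n-s-2}{k-s-1}-\binom{n-s-2}{k-s}>0.
\]
By Fact \ref{fact-ext}, the $t$-transversals of $\hl$ are the sets with at least $t$ elements in each of $[s]$ and $[s+2]\setminus\{s\}$. Hence
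\[
|\hg|-|\hht_t^{(k)}(\hl)|=\binom{s}{t-1}\binom{n-s-2}{k-t-1}-\binom{s-1}{t}\binom{n-s-2}{k-t}.
\]
The ratio of the two terms on the right is at least $\frac{st}{(s-t)(s-t+1)}\cdot\frac{k-t}{n-k}>1$. So Theorem \ref{thm-main}\,(i) fails for $\hg$ and a subfamily of $\hf$ of size $|\hl|$.
\end{example}

For every $t\geq2$ one can choose $s>t+\sqrt t-\frac32$ in this example. Letting $k\to\infty$, we see that the constant $12$ in \eqref{range} cannot be replaced by $-\frac32$. We do not determine the possible pairs of sizes for $n$ below \eqref{range}. In particular, the product theorems quoted above cover some values of $n$ that we do not.

Like the short proofs of the Kruskal-Katona Theorem by Daykin \cite{Daykin} and Frankl \cite{F84}, our proof splits the families at one element and applies induction to the parts. For $t\geq 2$ the numerical inequality that this requires is false in general. We therefore choose the element according to the size of $\hf$. The only case left over is one in which three specific elements have large degree, and there a second split gives a surplus that covers the loss.

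We use the standard notation
\[
\hf(P,Q)=\{F\setminus Q\colon F\in\hf,\ F\cap Q=P\},\quad \hf(i)=\hf(\{i\},\{i\}),\quad \hf(\bar i)=\hf(\emptyset,\{i\}).
\]
Binomial coefficients with a negative lower index are zero. From now on $t\geq 2$ is fixed and
\[
\lambda=t+\sqrt t+10 .
\]
Note that $\lambda>13$. Also $\lambda^2>53t$, because $t+10\geq 2\sqrt{10t}$. The ratio $\omega_{j+1}/\omega_j=j/(j-t+1)$ decreases for $j\geq t$. Consequently,
\begin{equation}\label{ineq-omega}
\omega_s\leq t\,\omega_{s-1}\quad\mbox{and}\quad \omega_{s+1}\leq\frac{t+1}{2}\,\omega_s\qquad\mbox{for } s\geq t+1.
\end{equation}

Section 2 contains the inequalities that we need from the case $t=1$. In Section 3 we count the $t$-transversals of lexicographic families, and in Section 4 we estimate degrees in shifted families. Theorem \ref{thm-main} and Corollary \ref{cor-main} are proved in Section 5.

\section{Some inequalities concerning shadows}

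The {\it $b$-shadow} $\partial_b\hc$ of a family $\hc$ consists of the $b$-sets contained in a member of $\hc$. In the {\it colexicographic order}, $A$ comes before $A'$ if the largest element of their symmetric difference lies in $A'$.

\vspace{6pt}
{\noindent\bf Kruskal-Katona Theorem} (\cite{Kruskal,Katona}){\bf.} Let $a\geq b\geq 0$ and let $\hc$ consist of the first $m$ sets of size $a$ in colexicographic order. Then $\partial_b\hc$ is a colexicographic initial segment and $|\partial_b\hc|=\kappa_{a,b}(m)$.
\vspace{6pt}

The function $\kappa_{a,b}$ is non-decreasing. It is subadditive, as one sees by using disjoint ground sets. For $w\geq a\geq b\geq 1$ the theorem gives
\begin{equation}\label{eq-cascade}
\kappa_{a,b}\left(\binom{w}{a}+x\right)=\binom{w}{b}+\kappa_{a-1,b-1}(x),\qquad 0\leq x\leq\binom{w}{a-1}.
\end{equation}
Now let $v\geq b+c$. Taking complements and reversing the order of $[v]$, we find that exactly $\binom vb-\kappa_{v-c,b}(x)$ of the $b$-subsets of $[v]$ meet all members of $\hl(v,c,x)$. No family of $x$ sets in $\binom{[v]}{c}$ admits more. Hence for $0\leq x\leq\binom vc$ and $0\leq y\leq\binom vb$,
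\begin{equation}\label{eq-dual}
\kappa_{v-c,b}(x)+y\leq\binom vb\quad\Longleftrightarrow\quad x+\kappa_{v-b,c}(y)\leq\binom vc ,
\end{equation}
since both sides say that there is a cross-intersecting pair of sizes $x$ and $y$.

The first inequality below is a form of a classical one, cf. \cite{Daykin,EW}.

\begin{lem}\label{lem-cone}
Let $w\geq a\geq b\geq 1$, and let $y,z\geq0$ be integers with $z\leq\frac{a}{w-a+1}\min\left\{y,\binom wa\right\}$. Then
\[
\kappa_{a,b}(y+z)\leq\kappa_{a,b}(y)+\kappa_{a-1,b-1}(z)\quad\mbox{and}\quad
\kappa_{a-1,b-1}(z)\leq\frac{b}{a-b+1}\,\kappa_{a,b}(y).
\]
\end{lem}

\begin{proof}
Let $\hc$ consist of the first $y$ sets of size $a$, and $\hd$ of the first $z$ sets of size $a-1$, in colexicographic order. The family $\hc$ contains $\min\{y,\binom wa\}$ subsets of $[w]$. Double counting inside $[w]$ gives $|\partial_{a-1}\hc|\geq z$, so $\hd\subset\partial_{a-1}\hc$. The family $\hc\cup\{D\cup\{0\}\colon D\in\hd\}$ therefore has a $b$-shadow of size $|\partial_b\hc|+|\partial_{b-1}\hd|$. This proves the first inequality.

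Moreover, each member of $\partial_{b-1}\hd$ lies in at least $a-b+1$ members of $\partial_b\hc$, while a $b$-set has $b$ subsets of size $b-1$. This proves the second.
\end{proof}

For the rest of this section let $a,b,c$ be positive integers with
\begin{equation}\label{standing}
a-b+1>\lambda\max\{b,c+1\},
\end{equation}
and set
\[
v=a+c,\qquad M=\binom vc,\qquad K=\binom vb,\qquad \kappa=\kappa_{a,b}.
\]
For an integer $1\leq y\leq M$, let $\hb(y)$ be the family of $b$-subsets of $[v]$ meeting all members of $\hl(v,c,y)$. Thus $|\hb(y)|=K-\kappa(y)$.

The densities of two cross-intersecting uniform families add up to at most $1$, provided that disjoint sets of the two sizes exist. To see this, choose such a disjoint pair at random. In particular,
\begin{equation}\label{ineq-lym}
\kappa(y)\geq\frac{y}{M}K\qquad\mbox{for } y\leq M.
\end{equation}

\begin{lem}\label{lem-B}
Let $1\leq y\leq M$.
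\begin{itemize}
\item[(i)] If $j\geq1$ and $y\geq M/(\lambda+1)^j$, then every member of $\hb(y)$ meets $[j]$, and $\kappa(y)\geq(1-1/\lambda)^jK$.
\item[(ii)] If $j\in\{1,2\}$ and $y\geq(j/\lambda+1/\lambda^2)M$, then $|\hb(y)|\leq 2K/\lambda^{j+1}$.
\item[(iii)] If $y\geq 2M/\lambda^2$, then every member of $\hb(y)$ contains $\{1\}$ or $\{2,3\}$.
\item[(iv)] If $y=M-\delta$ with $\delta\leq M/2$, then $|\hb(y)|\leq\frac{2\delta}{\lambda^4M}K$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\hl=\hl(v,c,y)$. By \eqref{standing}, $c/v\leq1/(\lambda+1)$ and $b/v\leq1/\lambda$. So a given $j$-set lies in at most $M/(\lambda+1)^j$ of the $c$-sets and in at most $K/\lambda^j$ of the $b$-sets. We use Fact \ref{fact-ext} with $t=1$ throughout.

(i) Let $j'=\min\{j,c\}$. All $c$-sets containing $[j']$ belong to $\hl$, so every member of $\hb(y)$ meets $[j']$. Hence $\kappa(y)\geq\binom{v-j'}{b}\geq(1-b/a)^{j'}K\geq(1-1/\lambda)^jK$.

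(ii) The family $\hl$ includes all $c$-sets meeting $[j]$. If $c\geq2$ it also includes all $c$-sets containing $\{j+1,j+2\}$, and if $c=1$ it includes $\{j+1\}$. So every member of $\hb(y)$ contains $[j]$ and meets $\{j+1,j+2\}$.

(iii) If $c=1$, then $\{1\}\in\hl$. Otherwise $\hl$ includes all $c$-sets containing $\{1,2\}$ or $\{1,3\}$.

(iv) At most $4M/\lambda\leq M/2$ of the $c$-sets meet $[4]$, and they all belong to $\hl$. So every member of $\hb(y)$ contains $[4]$. The members of $\hl$ avoiding $[4]$ have density at least $1-2\delta/M$ in $\binom{[5,v]}{c}$. Therefore $\hb(y)$ includes at most a $2\delta/M$ fraction of the $b$-sets containing $[4]$.
\end{proof}

The next lemma shows that, away from $M$, an increment of $\kappa$ is much larger than the final increment of the same length.

\begin{lem}\label{lem-incr}
Let $e,\delta$ be positive integers with $e+\delta\leq M-\delta/\lambda$. Then
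\[
\kappa(e+\delta)-\kappa(e)\geq\frac{t+1}{2}\,|\hb(M-\delta)|.
\]
\end{lem}

\begin{proof}
Put $\nu=\kappa_{v-b,c}$ and
\[
h=|\hb(M-\delta)|,\qquad y=\max\{h,K-\kappa(e+\delta)\},\qquad z=\left\lceil\frac{t+1}{2}\right\rceil h.
\]
By \eqref{eq-dual}, $\nu(h)\leq\delta$ and $\nu(y)\leq\max\{\delta,M-e-\delta\}$. Since $v-b>\lambda b\geq\lambda(b+1)/2$, we have $z\leq\frac{v-b}{b+1}h$, and clearly $h\leq y\leq K$. Apply Lemma \ref{lem-cone} to $\nu$ with $w=v$, using the first inequality at $y$ and the second at $h$. We get
\[
\nu(y+z)\leq\nu(y)+\frac{c}{a-b+1}\,\nu(h)\leq\max\{\delta,M-e-\delta\}+\frac{\delta}{\lambda}\leq M-e .
\]
As $\nu(K)=M$, this forces $y+z<K$. Now \eqref{eq-dual} gives $\kappa(e)\leq K-y-z\leq\kappa(e+\delta)-z$.
\end{proof}

When we count $t$-transversals, the members of $\hb(y)$ will carry weights. For $\sigma\geq t$ define
\[
W_\sigma(y)=\sum_{B\in\hb(y)}\omega_{\sigma+\min B}.
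\]
This is non-decreasing in $\sigma$ and non-increasing in $y$. By Lemma \ref{lem-B}\,(i),
\begin{equation}\label{eq-W1}
W_\sig(y)=\omega_{\sigma+1}|\hb(y)|\qquad\mbox{if } y\geq M/(\lambda+1).
\end{equation}
The term $\sqrt t$ in $\lambda$ is dictated by the next lemma.

\begin{lem}\label{lem-small}
Let $t+1\leq s\leq\lambda^2/4$ and $1\leq y\leq M$.
\begin{itemize}
\item[(i)] If $y\geq(1-1/\lambda)M/s$, then $W_{s-1}(y)+W_s(y)\leq(1-2/\lambda)\,\omega_{s-1}K$.
\item[(ii)] If $y\geq2M/(s+1)$, then $\omega_sK/\lambda+W_s(y)\leq(1-2/\lambda)\,\omega_{s-1}K$.
\end{itemize}
\end{lem}

\begin{proof}
First let $s\leq\lambda-2$. In (i) we have $y\geq(1/\lambda+1/\lambda^2)M$. By \eqref{eq-W1}, Lemma \ref{lem-B}\,(ii) and \eqref{ineq-omega}, the left side is at most
\[
(\omega_s+\omega_{s+1})\frac{2K}{\lambda^2}\leq\frac{t(t+3)}{\lambda^2}\,\omega_{s-1}K.
\]
In (ii) we have $y\geq(2/\lambda+1/\lambda^2)M$, and the left side is at most
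\[
\left(\frac t\lambda+\frac{t(t+1)}{\lambda^3}\right)\omega_{s-1}K\leq\frac{t+1}{\lambda}\,\omega_{s-1}K.
\]
Both bounds suffice, because $\lambda\geq t+3$.

Now let $s>\lambda-2$. In both parts $y\geq M/(2s)\geq2M/\lambda^2$, so Lemma \ref{lem-B}\,(iii) gives
\[
W_\sigma(y)\leq\left(\frac{\omega_{\sigma+1}}{\lambda}+\frac{\omega_{\sigma+2}}{\lambda^2}\right)K .
\]
Put $\rho=\omega_s/\omega_{s-1}$. Both left sides are then at most $(\rho+\rho^2)(1+\rho/\lambda)\,\omega_{s-1}K/\lambda$. Here
\[
\rho=\frac{s-1}{s-t}<\frac{\lambda-3}{\sqrt t+8}\leq\sqrt t .
\]
Thus $\rho+\rho^2\leq\lambda$, and $(\rho+\rho^2)(1+\rho/\lambda)\leq\rho(\rho+2)\leq\rho(\sqrt t+8)<\lambda-2$.
\end{proof}

For larger $s$ the weights are nearly constant, and their variation is outweighed by the strict subadditivity of $\kappa$.

\begin{lem}\label{lem-large}
Let $s>\lambda^2/4$. There is a number $E\geq0$ such that for all integers $y,z$ with $M/(2s)\leq y\leq M$ and $z\geq y$,
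\begin{align}
&W_s(y)\leq\omega_s\bigl(K-\kappa(y)\bigr)+E,\label{ineq-large1}\\[3pt]
&\omega_s\bigl(\kappa(y)+\kappa(z)-\kappa(y+z)\bigr)\geq2E+2(\omega_s-\omega_{s-2})K.\label{ineq-large2}
\end{align}
\end{lem}

\begin{proof}
Let $r$ be the least integer with $\lambda^r\geq2s$. Then $r\geq2$. Put $E=(\omega_{s+r}-\omega_s)K$. By Lemma \ref{lem-B}\,(i) every member of $\hb(y)$ meets $[r]$, and \eqref{ineq-large1} follows.

Lemma \ref{lem-cone} with $w=v$ gives $\kappa(y+z)\leq\kappa(z)+\kappa_{a-1,b-1}(y)\leq\kappa(z)+\kappa(y)/\lambda$. By Lemma \ref{lem-B}\,(i) again, the left side of \eqref{ineq-large2} is at least $(12/13)^{r+1}\omega_sK$.

For the right side, put $\eta=t/(s-t)$. We have $s>\lambda^2/4>13t$. If $r\geq3$, then also $s>\lambda^{r-1}/2>13\cdot2^{r-2}t$. In either case $\eta\leq1/(3\cdot2^r)$, and so $r\eta\leq1/6$. Since $\omega_{j+1}/\omega_j\leq1+\eta$ for $j\geq s-2$, we obtain
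\[
\omega_{s+r}\leq(1+1.1r\eta)\,\omega_s\quad\mbox{and}\quad\omega_{s-2}\geq(1-2\eta)\,\omega_s.
\]
It remains to check that
\[
\frac{4+2.2r}{3\cdot2^r}\leq\left(\frac{12}{13}\right)^{r+1}.
\]
For $r=2$ the two sides are $0.7$ and more than $0.78$. Each increase of $r$ by one multiplies the left side by less than $2/3$.
\end{proof}

\section{The $t$-transversals of lexicographic families}

Call a triple $(n,k,\ell)$ {\it admissible} if $k,\ell\geq t$ and
\begin{equation}\label{admissible}
n-k-\ell+t>\lambda\bigl(\max\{k,\ell\}-t\bigr).
\end{equation}
Condition \eqref{range} implies \eqref{admissible}. An admissible triple is {\it good} if the conclusion of Theorem \ref{thm-main}\,(i) holds for all cross $t$-intersecting pairs with these parameters. In this section we turn goodness into numerical bounds.

\begin{lem}\label{lem-lex}
Let $(n,k,\ell)$ be admissible and put $g(m)=|\hht_t^{(\ell)}(\hl(n,k,m))|$.
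\begin{itemize}
\item[(i)] If $t\leq s\leq k$, then $g\bigl(\binom{n-s}{k-s}\bigr)=N_s(n,\ell)$.
\item[(ii)] If $t<s\leq k+1$ and $1\leq e\leq\binom{n-s}{k-s+1}$, then
\[
g\left(\binom{n-s}{k-s}+e\right)=N_s(n,\ell)-\omega_s\,\kappa_{n-k-1,\ell-t}(e).
\]
\item[(iii)] Let $t\leq s\leq k$, $1\leq y\leq\binom{n-s}{k-s}$ and $\hb=\hht_1^{(\ell-t+1)}(\hl(n-s,k-s,y))$, taken in the ground set $[n-s]$. Then
\[
g(y)\leq N_s(n,\ell)+\sum_{B\in\hb}\omega_{s+\min B}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The first $\binom{n-s}{k-s}$ sets are those containing $[s]$, so (i) follows from Fact \ref{fact-ext}.

In (ii), the next $e$ sets are the sets $[s-1]\cup A$, where $A$ runs through the first $e$ members of $\binom{[s+1,n]}{k-s+1}$. Every $t$-transversal has at least $t$ elements in $[s]$. (For $s=k+1$ this holds because the family is $\{[k]\}$.) Every $\ell$-set with at least $t$ elements in $[s-1]$ is a $t$-transversal. The remaining candidates are the sets $P\cup\{s\}\cup B$ with $P\in\binom{[s-1]}{t-1}$ and $B\in\binom{[s+1,n]}{\ell-t}$. Such a set fails precisely when $B$ is disjoint from one of the sets $A$, and there are $\kappa_{n-k-1,\ell-t}(e)$ such sets $B$.

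For (iii), take a $t$-transversal whose $t$-th smallest element is $s+j$ with $j\geq1$. After its first $t-1$ elements are removed, it still meets every member of $\hl(n,k,y)$. What remains is therefore the translate by $s$ of some $B\in\hb$ with $\min B=j$. There are $\omega_{s+j}$ choices for the removed elements.
\end{proof}

We also need a bound that stays valid when $|\hf|$ exceeds $\binom{n-t}{k-t}$.

\begin{lem}\label{lem-over}
Suppose that $(n,k,\ell)$ and $(n,\ell,k)$ are good, $\ell>t$ and $t\leq s\leq k$. Let $\hf\subset\binom{[n]}{k}$ and $\hg\subset\binom{[n]}{\ell}$ be cross $t$-intersecting. If $|\hf|\geq\binom{n-s}{k-s}+\eps$ for an integer $\eps\geq1$, then
\[
|\hg|\leq N_s(n,\ell)-\omega_s\,\kappa_{n-k-1,\ell-t}(\eps^*),\quad\mbox{where }\eps^*=\min\left\{\left\lceil\frac\eps t\right\rceil,\binom{n-s-1}{k-s}\right\}.
\]
\end{lem}

\begin{proof}
Write $\kappa=\kappa_{n-k-1,\ell-t}$. For $s>t$, apply goodness and Lemma \ref{lem-lex}\,(ii) to a subfamily of $\hf$ of size $\binom{n-s}{k-s}+\eps^*$.

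Let $s=t$ and suppose that $|\hg|\geq y:=\binom{n-t}{\ell-t}-\kappa(\eps^*)+1$. From $1\leq\kappa(\eps^*)\leq\binom{n-t-1}{\ell-t}$ we get
\[
\binom{n-t-1}{\ell-t-1}<y\leq\binom{n-t}{\ell-t}.
\]
Let $\hb$ consist of the $(k-t+1)$-subsets of $[n-t]$ meeting all members of $\hl(n-t,\ell-t,y)$. By Fact \ref{fact-ext}, they all contain $1$. Also $\kappa(|\hb|)\leq\binom{n-t}{\ell-t}-y<\kappa(\eps^*)$, whence $|\hb|\leq\eps^*-1<\eps/t$. Apply the goodness of $(n,\ell,k)$ to a subfamily of $\hg$ of size $y$. Since $\omega_{t+1}=t$, Lemma \ref{lem-lex}\,(iii) yields
\[
|\hf|\leq\binom{n-t}{k-t}+t|\hb|<\binom{n-t}{k-t}+\eps,
\]
a contradiction.
\end{proof}

\section{The degrees in a shifted family}

A family $\hf$ is {\it shifted} if $(F\setminus\{j\})\cup\{i\}\in\hf$ whenever $F\in\hf$, $i<j$, $j\in F$ and $i\notin F$. Any cross $t$-intersecting pair can be replaced by a shifted cross $t$-intersecting pair with the same sizes; see \cite{F87}. In a shifted family $|\hf(\bar i)|$ is non-decreasing in $i$.

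Throughout this section $(n,k,\ell)$ is admissible, $t<s\leq k$, and
\begin{equation}\label{params}
a=n-k-1,\quad c=k-s,\quad v=a+c=n-s-1,\quad M=\binom vc,\quad R=\binom v{c-1}.
\end{equation}
Thus $R$ of the $k$-sets contain $[s+1]$, and $R+M$ of them contain $[s]$. Moreover $(a+1)R=cM$. We fix a shifted family $\hf\subset\binom{[n]}{k}$ with $|\hf|=R+M+e$, where $e\geq1$.

\begin{lem}\label{lem-deg}
We have
\[
\frac{M+e}{s+1}\leq|\hf(\overline{s+1})|\leq M+\frac{a}{v+1}\,e\quad\mbox{and}\quad|\hf(\overline{s+2})|\leq M+\frac av\,e .
\]
\end{lem}

\begin{proof}
At least $M+e$ members miss an element of $[s+1]$, and $s+1$ is missed most often. This gives the lower bound.

A $k$-set containing $[s]$ misses $a+1$ elements of $[s+1,n]$. Every other $k$-set misses at most $a$ of them. Hence
\[
(v+1)|\hf(\overline{s+1})|\leq\sum_{i>s}|\hf(\bar i)|\leq(a+1)(R+M)+ae=(v+1)M+ae .
\]
The same count in $[s+2,n]$ gives $v|\hf(\overline{s+2})|\leq(a+1)R+a(M+e)=vM+ae$.
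\end{proof}

\begin{lem}\label{lem-heavy}
Suppose that $e\leq M$, $|\hf(\overline{s+2})|<M$ and $|\hf(s+2)|\geq R+(1-1/\lambda)M$. Put $Q=\{s,s+1\}$ and
\[
x=|\hf(Q,Q)|-R,\qquad y=|\hf(\{s+1\},Q)|,\qquad z=|\hf(\overline{s+1})|.
\]
Then $M/5\leq x\leq2M$ and $(1-1/\lambda)M/s\leq y\leq z<M$.
\end{lem}

\begin{proof}
A member with $j$ elements in $\{s,s+1,s+2\}$ contains at least $j-1$ pairs from this set. By shiftedness, $Q$ lies in at least as many members as either of the other two pairs. Therefore
\[
3(R+x)\geq3|\hf(s+2)|-|\hf|\geq2R+(1-3/\lambda)M.
\]
By admissibility $R\leq M/\lambda$, so $x\geq(1-4/\lambda)M/3\geq M/5$. Also $x\leq|\hf|-R\leq2M$.

At least $(1-1/\lambda)M$ members contain $s+1$ and miss an element of $[s]$. Among these members, $s$ is the element of $[s]$ missed most often. This gives the lower bound on $y$. Finally, $y\leq z\leq|\hf(\overline{s+2})|$ by shiftedness.
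\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (ii) follows from part (i). Indeed, applying (i) to a subfamily of $\hf$ of size $\binom{n-t}{k-t}$ gives $|\hg|\leq\binom{n-t}{\ell-t}$, and then (i) applies with the two families interchanged. So it suffices to show that every admissible triple is good. We use induction on $k+\ell$.

Let $\hf,\hg$ be cross $t$-intersecting with $|\hf|\leq\binom{n-t}{k-t}$. There is nothing to prove if $|\hf|\leq1$, and this covers $k=t$. Suppose that $\ell=t$ and that the members of $\hf$ have $j$ common elements. Then $|\hg|\leq\binom jt$. Since $|\hf|\leq\binom{n-j}{k-j}$, all members of $\hl(n,k,|\hf|)$ contain $[j]$, and we are done.

Thus we may assume that $k,\ell>t$, that $\hf$ is shifted, and that
\[
|\hf|=\binom{n-s}{k-s}+e,\qquad t<s\leq k,\qquad 1\leq e\leq\binom{n-s}{k-s+1}.
\]
We keep the notation \eqref{params} and put
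\[
b=\ell-t,\qquad K=\binom vb,\qquad\kappa=\kappa_{a,b},\qquad\kappa'=\kappa_{a-1,b-1}.
\]
Admissibility gives \eqref{standing}, although $c$ may be zero. In particular $a/(c+1)>\lambda$. Note that
\begin{equation}\label{ineq-e}
e\leq\binom{v+1}{a}=M+\binom v{a-1}\quad\mbox{and}\quad\binom v{a-1}=\frac a{c+1}M.
\end{equation}
By Lemma \ref{lem-lex}\,(ii), our goal is
\begin{equation}\label{goal}
D:=N_s(n,\ell)-|\hg|\geq\omega_s\kappa(e).
\end{equation}
The left side of \eqref{admissible} is unchanged when $n$ and one of $k,\ell$ are both lowered by one. So all the smaller triples used below are good, with the two uniformities in either order.

We split the families at the element
\[
i=\begin{cases}s+2&\mbox{if } e\leq M\mbox{ and }c\geq1,\\ s+1&\mbox{otherwise.}\end{cases}
\]
Define $e_1,e_0,D_1,D_0$ by
\begin{align*}
|\hf(i)|&=R+e_1,& D_1&=N_s(n-1,\ell)-|\hg(\bar i)|,\\
|\hf(\bar i)|&=M+e_0,& D_0&=N_s(n-1,\ell-1)-|\hg(i)|.
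\end{align*}
Then $e=e_1+e_0$, and $D=D_1+D_0$ by \eqref{def-N}. Put $w=n-i$, so that $w\geq a$ and $e\leq\binom{w+1}{a}$. Lemma \ref{lem-deg} says that $e_0\leq\frac{a}{w+1}e$. It follows that
\begin{equation}\label{ineq-ahead}
e_1\geq1\quad\mbox{and}\quad e_0\leq\frac{a}{w-a+1}\min\left\{e_1,\binom wa\right\}\leq\binom v{a-1}.
\end{equation}
The same lemma shows that $\hf(\bar i)\neq\emptyset$. Hence $e_0<0$ is possible only if $M>1$, that is, if $c\geq1$. In that case all the lemmas of Section 2 are available.

The pairs $\hf(i),\hg(\bar i)$ and $\hf(\bar i),\hg(i)$ are cross $t$-intersecting, with parameters $(n-1,k-1,\ell)$ and $(n-1,k,\ell-1)$, respectively. By induction and Lemma \ref{lem-lex},
\begin{align}
D_1&\geq\omega_s\kappa(e_1)&&\mbox{if } e_1\leq M,\label{I1}\\
D_0&\geq\omega_s\kappa'(e_0)&&\mbox{if } e_0\geq0,\label{I2}\\
D_0&\geq-W_s(M+e_0)&&\mbox{if } e_0<0.\label{I3}
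\end{align}
If $e_1=M+\eps$ with $\eps\geq1$, put $\eps^*=\min\{\lceil\eps/t\rceil,M\}$. Lemma \ref{lem-over}, with $s-1$ in place of $s$, gives
\begin{equation}\label{I4}
D_1\geq\omega_sK+\omega_{s-1}\kappa(\eps^*).
\end{equation}
If in addition $e>M$, then $\min\{\eps,e-M\}\leq\frac a{c+1}\eps^*$ by \eqref{ineq-e}. So Lemma \ref{lem-cone}, with $v$ in place of $w$, yields
\begin{equation}\label{I5}
\kappa'\bigl(\min\{\eps,e-M\}\bigr)\leq\kappa(\eps^*)/\lambda .
\end{equation}
There are four cases.

\vspace{6pt}
{\noindent\bf Case 1.} $e_0\geq0$.
\vspace{6pt}

If $e_1\leq M$, then $\kappa(e)\leq\kappa(e_1)+\kappa'(e_0)$ by \eqref{ineq-ahead} and Lemma \ref{lem-cone}. Now \eqref{goal} follows from \eqref{I1} and \eqref{I2}.

If $e_1=M+\eps$ with $\eps\geq1$, then \eqref{eq-cascade}, subadditivity and \eqref{I5} give
\[
\kappa(e)=K+\kappa'(e_0+\eps)\leq K+\kappa'(e_0)+\kappa(\eps^*)/\lambda .
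\]
Since $\omega_s\leq\lambda\omega_{s-1}$, we obtain \eqref{goal} from \eqref{I2} and \eqref{I4}.

\vspace{6pt}
In the remaining cases $e_0=-\delta$ with $1\leq\delta<M$, and $e_1=e+\delta$.

\vspace{6pt}
{\noindent\bf Case 2.} $e+\delta\leq M-\delta/\lambda$.
\vspace{6pt}

Here $M-\delta\geq M/(\lambda+1)$. By \eqref{eq-W1}, \eqref{ineq-omega} and Lemma \ref{lem-incr},
\[
W_s(M-\delta)\leq\frac{t+1}{2}\,\omega_s|\hb(M-\delta)|\leq\omega_s\bigl(\kappa(e+\delta)-\kappa(e)\bigr).
\]
Adding \eqref{I1} and \eqref{I3} gives \eqref{goal}.

\vspace{6pt}
{\noindent\bf Case 3.} $e>M$.
\vspace{6pt}

Now $i=s+1$ and $e_1=M+\eps$, where $\eps=e-M+\delta$. Put $y=M-\delta$. Lemma \ref{lem-deg} gives $y\geq2M/(s+1)$. By \eqref{eq-cascade} and \eqref{I5} we have $\kappa(e)\leq K+\kappa(\eps^*)/\lambda$. In view of \eqref{I3} and \eqref{I4}, a sufficient condition for \eqref{goal} is
\begin{equation}\label{suff}
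\frac{\omega_s}{\lambda}\kappa(\eps^*)+W_s(y)\leq\omega_{s-1}\kappa(\eps^*).
\end{equation}

\vspace{6pt}
{\noindent\bf Subcase 3.1.} $\delta\leq M/2$.
\vspace{6pt}

As $\eps^*\geq\delta/t$, inequality \eqref{ineq-lym} gives $\delta K/M\leq t\kappa(\eps^*)$. By \eqref{eq-W1}, Lemma \ref{lem-B}\,(iv) and \eqref{ineq-omega},
\[
W_s(y)\leq\frac{t^2(t+1)}{\lambda^4}\,\omega_{s-1}\kappa(\eps^*)\leq\frac1\lambda\,\omega_{s-1}\kappa(\eps^*).
\]
Since $\omega_s\leq t\omega_{s-1}$ and $t+1\leq\lambda$, this proves \eqref{suff}.

\vspace{6pt}
{\noindent\bf Subcase 3.2.} $\delta>M/2$ and $s\leq\lambda^2/4$.
\vspace{6pt}

We have $M/\lambda^2\leq M/(2t)\leq\eps^*\leq M$. So $(1-2/\lambda)K\leq\kappa(\eps^*)\leq K$ by Lemma \ref{lem-B}\,(i), and \eqref{suff} follows from Lemma \ref{lem-small}\,(ii).

\vspace{6pt}
{\noindent\bf Subcase 3.3.} $\delta>M/2$ and $s>\lambda^2/4$.
\vspace{6pt}

We prove \eqref{goal} directly. Note that $e=y+\eps$ and $y<\eps\leq\binom{v+1}{a}$. In particular $\kappa(\eps)\leq\binom{v+1}{b}\leq2K$. Since $s-1>t$, induction and Lemma \ref{lem-lex}\,(ii) improve \eqref{I4} to $D_1\geq\omega_sK+\omega_{s-1}\kappa(\eps)$. Using \eqref{I3}, \eqref{ineq-large1} and then \eqref{ineq-large2}, we get
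\begin{align*}
D&\geq\omega_{s-1}\kappa(\eps)+\omega_s\kappa(y)-E\\
&\geq\omega_s\bigl(\kappa(\eps)+\kappa(y)\bigr)-E-2(\omega_s-\omega_{s-1})K\ \geq\ \omega_s\kappa(e).
\end{align*}

\vspace{6pt}
{\noindent\bf Case 4.} $e\leq M$ and $e+\delta>M-\delta/\lambda$.
\vspace{6pt}

Now $i=s+2$, and the assumptions of Lemma \ref{lem-heavy} hold. Let $Q,x,y,z$ be as in that lemma. We discard the split at $i$ and use instead the three cross $t$-intersecting pairs
\[
\bigl(\hf(Q,Q),\hg(\emptyset,Q)\bigr),\quad\bigl(\hf(\{s+1\},Q),\hg(\{s\},Q)\bigr),\quad\bigl(\hf(\overline{s+1}),\hg(s+1)\bigr).
\]
Their parameters are $(n-2,k-2,\ell)$, $(n-2,k-1,\ell-1)$ and $(n-1,k,\ell-1)$. Here $k-2\geq s-1\geq t$, because $c\geq1$. By induction and Lemma \ref{lem-lex}\,(iii),
\begin{align*}
|\hg(\{s\},Q)|&\leq N_{s-1}(n-2,\ell-1)+W_{s-1}(y),\\
|\hg(s+1)|&\leq N_s(n-1,\ell-1)+W_s(z).
\end{align*}
Put $D_2=N_{s-1}(n-2,\ell)-|\hg(\emptyset,Q)|$. By \eqref{def-N},
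\[
N_s(n,\ell)=\omega_sK+N_{s-1}(n-2,\ell)+N_{s-1}(n-2,\ell-1)+N_s(n-1,\ell-1),
\]
and therefore
\begin{equation}\label{ineq-three}
D\geq\omega_sK+D_2-W_{s-1}(y)-W_s(z).
\end{equation}

\vspace{6pt}
{\noindent\bf Subcase 4.1.} $s\leq\lambda^2/4$.
\vspace{6pt}

Apply Lemma \ref{lem-over} to the first pair, with $s-1$ in place of $s$. It gives
\[
D_2\geq\omega_{s-1}\,\kappa\left(\min\left\{\left\lceil\frac xt\right\rceil,\binom{v-1}{a}\right\}\right)\geq\left(1-\frac2\lambda\right)\omega_{s-1}K.
\]
For the last step we used Lemma \ref{lem-B}\,(i) with $x/t\geq M/(5t)\geq M/\lambda^2$, together with $\kappa\bigl(\binom{v-1}{a}\bigr)=\binom{v-1}{b}\geq(1-1/\lambda)K$.

Since $W_s(z)\leq W_s(y)$, Lemma \ref{lem-small}\,(i) and \eqref{ineq-three} give $D\geq\omega_sK$. This is at least $\omega_s\kappa(e)$, because $e\leq M$.

\vspace{6pt}
{\noindent\bf Subcase 4.2.} $s>\lambda^2/4$.
\vspace{6pt}

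Put $u=\kappa(x)$ if $x\leq M$, and $u=K+\kappa(x-M)$ if $M<x\leq2M$. In both cases $u\leq2K$. Since $s-2>t$, we may apply induction and Lemma \ref{lem-lex}\,(ii) to the first pair, with $s-1$ or $s-2$ in place of $s$. This gives $D_2\geq\omega_{s-2}u$.

By \eqref{eq-cascade},
\[
\kappa_{a+1,b+1}(R+x)=\binom v{b+1}+u,\qquad\kappa_{a+1,b+1}(|\hf|)=\binom v{b+1}+K+\kappa(e).
\]
Furthermore $|\hf|=R+x+y+z$ and
\[
y+z\leq2M\leq\frac{a+1}{c+1}\cdot\frac M5\leq\frac{a+1}{c+1}\min\left\{R+x,\binom{v+1}{a+1}\right\}.
\]
So Lemma \ref{lem-cone} applies to $\kappa_{a+1,b+1}$, with $v+1$ in place of $w$, and yields
\begin{equation}\label{ineq-last}
K+\kappa(e)\leq u+\kappa(y+z).
\end{equation}
We now combine \eqref{ineq-three} with $W_{s-1}\leq W_s$, \eqref{ineq-large1}, \eqref{ineq-large2} and \eqref{ineq-last}:
\begin{align*}
D&\geq\omega_s\bigl(u-K+\kappa(y)+\kappa(z)\bigr)-2E-2(\omega_s-\omega_{s-2})K\\
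&\geq\omega_s\bigl(u-K+\kappa(y+z)\bigr)\ \geq\ \omega_s\kappa(e).
\end{align*}
This establishes \eqref{goal} in all cases and completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
For (i), apply Theorem \ref{thm-main} and Lemma \ref{lem-lex}\,(i) to a subfamily of $\hf$ of size $\binom{n-s}{k-s}$. For (ii), use Lemma \ref{lem-over} with $s=t$ and $\eps=t\binom{n-t-j}{k-t+1-j}-t+1$. Then $\eps^*=\binom{n-t-j}{n-k-1}$, and so $\kappa_{n-k-1,\ell-t}(\eps^*)=\binom{n-t-j}{\ell-t}$.
\end{proof}

\end{document}
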